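\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\usepackage{times}

\newcommand{\out}{\operatorname{out}}
\newcommand{\CA}{C_{\mathcal A}}

\begin{document}

\title{Cubic Partial Cubes Are Planar, with One Exception}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We show that the Desargues graph is the only nonplanar partial cube of maximum degree three. As a consequence, every other cubic partial cube is dual to a simplicial arrangement of closed curves on the sphere, and we determine which arrangements occur. We also find infinitely many cubic partial cubes that do not come from pseudoline arrangements. These results answer two questions of Eppstein.
\end{abstract}

\section{Introduction}

A graph is a {\em partial cube}~\cite{Djo} if it is an isometric subgraph of a hypercube: its vertices are binary vectors, and the length of a shortest path between two of them is the number of coordinates in which they differ. Partial cubes are plentiful, but {\em cubic} (3-regular) ones are hard to find, and their classification is a long-standing problem~\cite{BKL,Epp,KS,Marc-vt}. One of the smallest is the {\em Desargues graph}, induced in the five-dimensional hypercube by the twenty vectors of weight two or three. It has thirty edges and girth six, so it is not planar.

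The main source of examples is a theorem of Eppstein~\cite{Epp}. Take an arrangement $\mathcal A$ of lines or pseudolines in the projective plane that is {\em simplicial}, meaning that all its cells are triangles, and lift it to the sphere. The planar dual $\CA$ of the lifted arrangement is then a cubic partial cube. Eppstein also found finitely many cubic partial cubes not of this form, and ended with two questions about how much his construction misses. Are there infinitely many cubic partial cubes other than the graphs $\CA$? And is there any nonplanar cubic partial cube besides the Desargues graph?

Klav\v{z}ar and Shpectorov~\cite{KS} organized the known examples into {\em tribes} and computed further ones. Marc proved that a finite partial cube of minimum degree at least three has girth at most six~\cite{Marc-girth}. He also classified the vertex-transitive cubic partial cubes~\cite{Marc-vt}, among which only the Desargues graph is nonplanar, and noted that no other nonplanar cubic example was known. Planar partial cubes are much better understood. Fukuda and Handa~\cite{FH} showed that the antipodal ones come from pseudoline arrangements, and Albenque and Knauer~\cite{AK} represented all of them by arrangements of Jordan curves.

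In this paper we answer the second question, without assuming symmetry or even regularity: {\em every partial cube of maximum degree at most three is either planar or the Desargues graph} (Theorem~\ref{thm:main}). As in Marc's work, the main difficulty comes from convex cycles that share more than one edge. He calls such cycles {\em intertwining}, and uses vertex-transitivity to grow two intertwining hexagons into the Desargues graph. We replace symmetry by a study of the local minima of distance functions on a convex cycle. These show that intertwining cycles either allow us to cut the graph into smaller pieces or force it to be the Desargues graph.

We then combine this theorem with the known results on planar partial cubes, to obtain a converse to Eppstein's theorem. Apart from the Desargues graph, the cubic partial cubes are exactly the duals of simplicial arrangements of closed curves that satisfy a connectivity condition on triples of curves, and the antipodal ones are exactly the graphs $\CA$.

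Finally, we answer the first question, by adding one or two small circles to the members of a classical family of simplicial arrangements.

\section{Preliminaries}

All graphs are finite. We identify the vertices of a partial cube $G$ with their vectors, and call the coordinates {\em classes}. The class of an edge is the coordinate in which its endpoints differ; this grouping of the edges is the Djokovi\'c partition, which depends only on the graph~\cite{Djo}. A class {\em separates} two vertices if they differ in it. We write $x+c$ for the vector obtained from $x$ by changing class $c$, and $x+\Delta$ for the result of changing every class in a set $\Delta$. These vectors need not be vertices of $G$.

A shortest path changes each class that separates its endpoints once, and changes no other class. In particular, two vertices separated by a single class are adjacent. An induced subgraph is {\em convex} if it contains every shortest path between any two of its vertices. Convex subgraphs are partial cubes. A {\em halfspace} consists of the vertices with a given value in one class; any intersection of halfspaces is convex, and so is connected if it is nonempty. We will use the following standard properties.

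\begin{description}
\item[(P1)] If $x\ne y$ are vertices, then some edge at $x$ has a class that separates $x$ from $y$.
\item[(P2)] If an edge has exactly one endpoint in a convex subgraph, then its class does not occur in that subgraph~\cite{IK}.
\item[(P3)] The classes around a convex cycle of length $2n$ read $c_1,\dots,c_n,c_1,\dots,c_n$, with the $c_i$ distinct. If two or more distinct convex cycles have a common vertex, then their intersection is a path that is shorter than half of each cycle.
\item[(P4)] The convex cycles span the cycle space of $G$ over $\mathrm{GF}(2)$~\cite{HLS}.
\end{description}

We also recall Mac Lane's criterion~\cite{Mac}: a graph is planar if and only if its cycle space has a basis such that each edge lies in at most two members of the basis.

\section{Distances to a Convex Cycle}

In this section and the next two, $G$ is a partial cube of maximum degree at most three. Let $C$ be a convex cycle of length $2n$, and let $\Gamma$ be its set of classes. For $w\in C$, let $-w=w+\Gamma$ be the opposite vertex of $C$. If $w$ has a {\em third edge}, not on $C$, we denote its class by $z(w)$. By (P2), $z(w)\notin\Gamma$. All vertices of $C$ agree outside $\Gamma$, and for any vertex $x$ we let $\out(x)$ be the set of classes outside $\Gamma$ that separate $x$ from them.

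We call $w\in C$ a {\em foot} of $x$ if $x$ agrees with $w$ in the classes of both edges of $C$ at $w$. Equivalently, $w$ is a local minimum of the distance from $x$ along $C$. Since $d(x,w)+d(x,-w)=n+2\,|\out(x)|$ does not depend on $w$, the local maxima are the vertices opposite to feet. Feet and local maxima alternate around $C$.

It follows that $w$ is the only foot of $x$ if and only if $x$ agrees with $w$ on all of $\Gamma$. In this case we say that $x$ is {\em gated}, with {\em gate} $w$. Adjacent gated vertices have equal or adjacent gates, so the gates of a connected set of gated vertices form a connected subset of $C$. An {\em ungated} vertex has at least three feet: two feet cannot be opposite, and the shorter arc between them contains a local maximum, opposite to a third foot. Thus ungated vertices can exist only when $n\ge3$.

\begin{lemma}
\label{lem:feet}
Let $x$ be a vertex outside $C$.
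\begin{enumerate}
\item[(a)] If $w$ is a foot of $x$, then it is a foot of every vertex on every shortest path from $x$ to $w$. Such a path meets $C$ only at $w$. The vertex $w$ has a third edge, and $z(w)\in\out(x)$.
\item[(b)] If $x$ is ungated, then for every $w\in C$ at least one of $w$ and $-w$ has a third edge whose class is in $\out(x)$ and whose other endpoint is in the component of $G-C$ containing $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a$ and $b$ be the classes of the two edges of $C$ at $w$. In (a), the path changes neither $a$ nor $b$, so $w$ remains a foot along it, and its last edge is a third edge. The class of this edge separates $x$ from $w$, so it is in $\out(x)$. If the path met $C$ earlier, convexity would force its last edge to lie on $C$.

In (b), if $w$ or $-w$ is a foot of $x$, we apply (a). Otherwise, neither is a foot or a local maximum, and $x$ differs from $w$ in exactly one of $a$ and $b$. Each of the two open arcs between $w$ and $-w$ contains a foot. For, if one arc contained none, the other would contain no local maximum and hence at most one foot, and $x$ would be gated.

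The vertices of one arc differ from $w$ in $a$ but not $b$, and those of the other in $b$ but not $a$. Therefore $x$ has a foot $m$ that is separated from it by both $a$ and $b$. Follow a shortest path from $x$ to $m$, and let $y$ be the vertex reached when the first of these two classes changes. Then $y\ne m$, so by (a) $y$ is in the same component of $G-C$ as $x$. Moreover $\out(y)\subseteq\out(x)$, and $w$ or $-w$ is a foot of $y$. Applying (a) to $y$ gives the required edge.\qed
\end{proof}

We call $C$ {\em separating} if $G-C$ has at least two components. Separating convex cycles will provide the inductive step in our proof.

\begin{lemma}
\label{lem:glue}
Suppose that, for every component $K$ of $G-C$, the subgraph induced by $C\cup K$ is planar. Then $G$ is planar.
\end{lemma}

\begin{proof}
In a planar drawing of $C\cup K$, the connected graph $K$ lies on one side of $C$. So each component by itself can be drawn in a disk bounded by $C$. Call the vertices of $C$ adjacent to $K$ its {\em attachments}. By the degree bound, different components have disjoint sets of attachments.

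By Lemma~\ref{lem:feet}(b), a component that contains an ungated vertex has at least $n$ attachments. If there are two such components, then there are no other components, and we draw one inside $C$ and one outside.

Otherwise, all components but at most one consist of gated vertices. The attachments of such a component are exactly the gates of its vertices, by Lemma~\ref{lem:feet}(a) and because $w+z(w)$ has gate $w$. Hence they form a connected subset of $C$. These subsets are disjoint, so we can draw all these components side by side inside $C$. The remaining component, if there is one, goes outside.\qed
\end{proof}

\section{Split Cycles}

We say that $C$ is {\em split} by two vertices $x$ and $x'$ if both are ungated and $\out(x)\cap\out(x')=\emptyset$. Each of them then claims half of the third edges of $C$, which turns out to be very restrictive.

\begin{lemma}
\label{lem:split}
Suppose that $C$ is split by $x$ and $x'$. Then every vertex of $C$ has a third edge. There are classes $\beta\in\out(x)$ and $\beta'\in\out(x')$, and a set $S$ containing exactly one vertex from each opposite pair of $C$, such that $z(w)=\beta$ for $w\in S$ and $z(w)=\beta'$ for $w\in -S$. The feet of $x$ lie in $S$, and those of $x'$ lie in $-S$.
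\end{lemma}

\begin{proof}
Let $S$ and $S'$ be the sets of vertices of $C$ that have a third edge with class in $\out(x)$ and in $\out(x')$, respectively. They are disjoint, and by Lemma~\ref{lem:feet}(b) each meets every opposite pair. So they partition $C$, and $S'=-S$. The claim about feet follows from Lemma~\ref{lem:feet}(a). Let $Z=z(S)$ and $Z'=z(-S)$. By symmetry, it remains only to show that $|Z|=1$.

Let $K$ be the set of vertices $y$ with $\out(y)\cap Z'=\emptyset$. This is an intersection of halfspaces, and it contains $C$ and $x$. By Lemma~\ref{lem:feet}(a), all feet of a vertex of $K\setminus C$ lie in $S$. By Lemma~\ref{lem:feet}(b), every ungated $y\in K$ has $Z\subseteq\out(y)$.

Define a {\em run} of $S$ to be a maximal path of $C$ contained in $S$. Different feet of $x$ lie in different runs, since otherwise a run would contain a local maximum, opposite to a foot in $-S$. Choose three feet $s_1,s_2,s_3$ of $x$.

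Suppose that $|Z|\ge2$. For distinct $\gamma,\delta\in Z$, let
$$K(\gamma,\delta)=\{y\in K:\ \gamma\in\out(y),\ \delta\notin\out(y)\}.$$
This set is an intersection of halfspaces, so it is connected. Its vertices are gated, with gates in $S$. Therefore all of their gates lie in a single run. The set contains $s+\gamma$, with gate $s$, for every $s\in S$ with $z(s)=\gamma$. Thus this run contains every such $s$. In particular, $z(s_1)\ne z(s_3)$.

Now follow a shortest path from $x$ to $s_2$. It stays in $K$. Let $y$ be its first vertex for which $Z\not\subseteq\out(y)$, so that $\out(y)\cap Z=Z\setminus\{\delta\}$ for some $\delta\in Z$. For some $i\in\{1,3\}$ we have $z(s_i)\ne\delta$. Then $y\in K(z(s_i),\delta)$, so the only foot of $y$ is in the run of $s_i$. But $s_2$ is a foot of $y$ by Lemma~\ref{lem:feet}(a), a contradiction.\qed
\end{proof}

The next lemma shows how split cycles arise.

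\begin{lemma}
\label{lem:overlap}
Let $C_1$ and $C_2$ be distinct convex cycles, whose intersection is a path $P$ with an interior vertex of degree three in $G$. If $C_1$ is not separating, then $C_1$ or $C_2$ is split.
\end{lemma}

\begin{proof}
Let $\Gamma_i$ be the set of classes of $C_i$, let $U=\Gamma_1\cup\Gamma_2$, and write $\out_i$ for the function $\out$ defined from $C_i$. Each endpoint of $P$ has three edges: one on $P$, one on $C_1$ only, and one on $C_2$ only.

We first find, for each $i$, a vertex $x_i$ that is ungated for $C_i$ and has $\out_i(x_i)\subseteq U$. Let $C_j$ be the other cycle, and let $x_i$ be the vertex of $C_j$ opposite to some interior vertex $v$ of $P$. Then $\out_i(x_i)\subseteq\Gamma_j$. Let $u$ be either endpoint of $P$. The class of the edge of $P$ at $u$ separates $v$ from both $u$ and $x_i$, so it does not separate $u$ from $x_i$. The class of the other edge of $C_i$ at $u$ is not in $\Gamma_j$, by (P2), so it does not separate them either. Thus both endpoints of $P$ are feet of $x_i$ on $C_i$, as required.

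Now let $R$ be the set of vertices outside $C_1$ that agree on $U$ with some interior vertex of $P$. By (P2), the third edge at an interior vertex of $P$ has its class outside $U$, so $R$ is nonempty. On the other hand, $R$ contains no vertex of the nonempty set $C_2\setminus C_1$, because distinct vertices of $C_2$ differ on $U$. Since $G-C_1$ is connected, there is an edge from a vertex $y\in R$ to a vertex $x\notin R\cup C_1$. Let $c$ be its class, and let $w$ be an interior vertex of $P$ that agrees with $y$ on $U$. Then $c\in U$, as $x\notin R$, and $x$ agrees with $w+c$ on $U$.

Suppose that $c$ is the class of an edge of $P$ at $w$. Then $w+c$ is a vertex of $P$, and it is an endpoint because $x\notin R$. All edges at an endpoint have their classes in $U$, so (P1) gives $x=w+c$, contrary to $x\notin C_1$.

So $c$ is not such a class. Choose $i$ with $c\in\Gamma_i$. Then $w$ is a foot of $x$ on $C_i$, but $x$ does not agree with $w$ on $\Gamma_i$, so $x$ is ungated for $C_i$. Since $x$ agrees with $w$ on $U\setminus\Gamma_i$, the set $\out_i(x)$ is disjoint from $U$. Hence $C_i$ is split by $x$ and $x_i$.\qed
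\end{proof}

\section{Planarity and the Desargues Graph}

It remains to understand split cycles that are not separating. We do this by finding a second split cycle, and applying Lemma~\ref{lem:split} to both.

\begin{lemma}
\label{lem:desargues}
If $G$ has a convex cycle $C$ that is split but not separating, then $G$ is the Desargues graph.
\end{lemma}

\begin{proof}
Let $S$, $\beta$, and $\beta'$ be as in Lemma~\ref{lem:split}. As we saw in its proof, $S$ has at least three runs, and so does $-S$. Also $n\ge3$. Every vertex $y\notin C$ has a foot, so $\out(y)$ contains $\beta$ or $\beta'$. Partition these vertices into sets $D$, $D'$, and $E$, according to whether $\out(y)$ contains $\beta$ but not $\beta'$, contains $\beta'$ but not $\beta$, or contains both. By Lemma~\ref{lem:feet}(a),
\begin{equation}
\label{eq:feet}
\text{vertices of $D$ have all their feet in $S$, and vertices of $D'$ have all their feet in $-S$.}
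\end{equation}
The sets $D$ and $D'$ are nonempty, and no edge joins them. As $C$ is not separating, $E$ is nonempty.

\medskip\noindent{\em A second convex cycle.}
The sets $C$, $D$, $E$, $D'$, $D\cup E$, and $D'\cup E$ are intersections of halfspaces, and so are connected. Hence some cycle passes through $C$, $D$, $E$, and $D'$ in this order, and uses exactly one edge between $C$ and $D$. By (P4), some convex cycle $F$ uses an odd number of edges between $C$ and $D$. It has only two edges of class $\beta$, so it uses exactly one, say from $s\in S$ to $s+\beta$.

The path $F\cap C$ has $s$ as one endpoint. At its other endpoint $t$, the cycle $F$ must leave $C$ along an edge of class $\beta'$, so $t\in-S$. An interior vertex of this path would have an edge of class $\beta$ or $\beta'$ leaving $F$, contrary to (P2). Thus $s$ and $t$ are adjacent.

Number the vertices of $C$ cyclically as $w_i$, with indices modulo $2n$, so that $w_0=s$ and $w_1=t$. Let $e$, $a$, and $f$ be the classes of $w_{-1}w_0$, $w_0w_1$, and $w_1w_2$. They are distinct, and by (P2) neither $e$ nor $f$ occurs on $F$. Starting from $s+\beta$, the classes around $F$ consist of two repetitions of a sequence
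$$\beta,\ a,\ \beta',\ \delta_1,\ \dots,\ \delta_r\qquad(r\ge0).$$

Let $\Delta=\{\delta_1,\dots,\delta_r\}$. We claim that $\Delta\cap\Gamma=\emptyset$. The cycle $F$ contains the vertices $y=s+\beta+\Delta\in D$ and $y'=t+\beta'+\Delta\in D'$. Within $\Gamma$ they differ only in $a$, and by (\ref{eq:feet}) they have no common foot. So every foot of $y$ is an endpoint of one of the two edges of $C$ of class $a$. Of these four endpoints, only $s$ and $-t$ are in $S$. Thus $y$ has at most two feet, and is gated. Its gate is not $-t$, because $f$ separates $-t$ from both $s$ and $y$. So its gate is $s$, which proves the claim.

\medskip\noindent{\em The second cycle is split.}
Let $w_1,\dots,w_k$ be the run of $-S$ containing $t$, and let $w_{1-\ell},\dots,w_0$ be the run of $S$ containing $s$. If $k+\ell\ge n$, these two runs and their opposites would cover $C$, which has at least six runs. So $k+\ell<n$, and the $k+\ell+1$ edges of the path $w_{-\ell},\dots,w_{k+1}$ have distinct classes. Among these classes only $a$ occurs on $F$, by the claim.

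Consider the vertices $u=w_{k+1}+\beta$ and $u'=w_{-\ell}+\beta'$ in relation to the cycle $F$. On the classes of $F$, the vertex $u$ agrees with the vector $s+a+\beta$. So both $t$ and $s+\beta$ are feet of $u$ on $F$, and $\out_F(u)$ consists of the classes of the path $w_1,\dots,w_{k+1}$. Symmetrically, $s$ and $t+\beta'$ are feet of $u'$ on $F$, and $\out_F(u')$ consists of the classes of the path $w_{-\ell},\dots,w_0$. Hence $F$ is split by $u$ and $u'$.

We apply Lemma~\ref{lem:split} to $F$. The edges leaving $F$ at $t$ and at $s$ have classes $f$ and $e$. Therefore every vertex of $F$ has an edge of class $e$ or $f$, and in particular
$$p=s+\beta+f\in D\qquad\text{and}\qquad q=t+\beta'+e\in D'$$
are vertices of $G$.

\medskip\noindent{\em The second cycle is a hexagon.}
We return to feet on $C$. As $n\ge3$, the vertex $w_2$ is a foot of $p$, and $w_{-1}$ is a foot of $q$. By (\ref{eq:feet}), $w_2\in S$ and $w_{-1}\in-S$. So $p$ has an edge of class $f$ to $s+\beta$ and an edge of class $a$ to $w_2+\beta$. Since $-t\in S$, there is also a vertex $(-t)+\beta$, and the classes separating it from $p$ form the nonempty set $\Gamma\setminus\{a,f\}$. By (P1), $p$ has an edge whose class is in this set. Thus all edges at $p$ have their classes in $\Gamma$.

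Suppose that $r>0$. Then $v=s+\beta+\delta_r$ lies on $F$, so $v+e$ or $v+f$ is a vertex. The first would be a vertex of $D$ with gate $w_{-1}\in-S$, contrary to (\ref{eq:feet}). The second would be joined to $p$ by an edge of class $\delta_r\notin\Gamma$. Both are impossible, so $r=0$.

\medskip\noindent{\em The first cycle is a hexagon.}
Write $\hat w_i$ for the vector $w_i+\beta+\beta'$. As $r=0$, both $\hat w_0$ and $\hat w_1$ are vertices of $F$. More such vertices are supplied by the following rule:
\begin{equation}
\label{eq:rule}
\text{if $w_i\in S$ and $w_j\in-S$ are adjacent, and one of $\hat w_i,\hat w_j$ is a vertex, then so is the other.}
\end{equation}
Indeed, if $\hat w_i$ is a vertex, it has distance two from $w_j+\beta'$. Their common neighbor cannot be $w_i+\beta'$, which would be a fourth neighbor of $w_i$, so it is $\hat w_j$. The other direction is symmetric.

By (\ref{eq:rule}), $\hat w_2$ is a vertex. So the edges at $w_0+\beta$ have classes $\beta,\beta',f$, and the edges at $w_2+\beta$ have classes $\beta,\beta',a$. We apply (P1) to each of these two vertices and to the vertices $w+\beta$ with $w\in S$. It shows that $f$ separates $w_0$ from every other vertex of $S$, and that $a$ separates $w_2$ from every other vertex of $S$.

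Now $a$ does not separate $w_2$ from $w_3$, so $w_3\notin S$ and therefore $w_{n+3}\in S$. But $f$ does not separate $w_{n+3}$ from $w_0$, since the only edges of $C$ with this class are $w_1w_2$ and $w_{n+1}w_{n+2}$. Hence $w_{n+3}=w_0$. That is, $n=3$ and $S=\{w_0,w_2,w_4\}$.

\medskip\noindent{\em The whole graph.}
By (\ref{eq:rule}), all six vectors $\hat w_i$ are vertices. Together with the six vertices $w_i$, the six vertices $w_i+z(w_i)$, and $p$ and $q$, they give twenty distinct vertices that vary only in the five classes $a,e,f,\beta,\beta'$. Complement coordinates so that $p+\beta+\beta'$ becomes the zero vector. For even $i$, the vertices $w_i$ and $\hat w_i$ then have weight two and $w_i+\beta$ has weight three. For odd $i$, the vertices $w_i$ and $\hat w_i$ have weight three and $w_i+\beta'$ has weight two. The weights of $p$ and $q$ are two and three. So these twenty vertices induce the Desargues graph. This subgraph is cubic and $G$ is connected, so it is all of $G$.\qed
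\end{proof}

\begin{theorem}
\label{thm:main}
Every partial cube of maximum degree at most three is either planar or isomorphic to the Desargues graph.
\end{theorem}

\begin{proof}
We use induction on the number of vertices. Let $G$ be such a partial cube, other than the Desargues graph.

Suppose first that $G$ has a separating convex cycle $C$, and let $K$ be any component of $G-C$. Then $C\cup K$ is convex, because a shortest path that left it and returned would have to do so at two vertices of $C$. So $C\cup K$ is a smaller partial cube. It is not the Desargues graph, since at least one of its vertices has an edge to another component. By induction it is planar, and $G$ is planar by Lemma~\ref{lem:glue}.

Suppose instead that no convex cycle is separating. By Lemma~\ref{lem:desargues}, none is split. By Lemma~\ref{lem:overlap}, no two convex cycles intersect in a path with an interior vertex of degree three.

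It follows that no edge lies on three convex cycles. For, if it did, consider an endpoint $v$ of the path common to all three. The cycles do not all continue past $v$ along the same edge, so $v$ has degree three and two of them continue along the same edge. Then $v$ is interior to the intersection of these two, a contradiction.

By (P4), we can choose a basis of the cycle space from among the convex cycles. Each edge lies in at most two of its members, so $G$ is planar by Mac Lane's criterion.\qed
\end{proof}

A cubic bipartite graph has no bridge, so a cubic partial cube is 2-connected. If it is planar, its faces are therefore bounded by even cycles, and Euler's formula shows that at least six of them are quadrilaterals. For cubic graphs, this sharpens Marc's bound on the girth~\cite{Marc-girth}.

\begin{corollary}
The Desargues graph is the only cubic partial cube of girth greater than four. Every other cubic partial cube contains at least six 4-cycles.
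\end{corollary}

\section{Arrangements from Cubic Partial Cubes}

By an {\em arrangement of curves} we mean a finite set of simple closed curves on the sphere, any two of which meet (by crossing or touching) in finitely many points. The points on more than one curve are its vertices, and the arcs between them are its edges. The arrangement is {\em simplicial} if each cell is an open disk bounded by a cycle of three edges, belonging to three different curves. The two components of the complement of a curve are its {\em sides}.

Albenque and Knauer~\cite{AK} characterized planar partial cubes as the duals of arrangements that satisfy a connectivity condition on all subsets of the curves. In the simplicial case only triples matter. For completeness we include the argument, whose new ingredient is Theorem~\ref{thm:main}.

\begin{theorem}
\label{thm:curves}
A graph is a cubic partial cube if and only if it is the Desargues graph, or it is dual to a simplicial arrangement of curves in which the intersection of any three sides is connected or empty.
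\end{theorem}

\begin{proof}
Given such an arrangement, label each cell by one bit per curve, recording the side that contains it. Crossing an edge changes one bit. Consider a cell $T$, and the three sides of its bounding curves that contain it. The cell is open and relatively closed in the intersection of these three sides, so it equals this intersection. Therefore any other cell $T'$ is separated from $T$ by one of the three curves. So the labels are distinct, and some neighbor of $T$ is closer to $T'$ in Hamming distance. By induction, graph distance equals Hamming distance, and the dual is a cubic partial cube.

Conversely, let $G$ be a cubic partial cube other than the Desargues graph. By Theorem~\ref{thm:main} we may draw it on the sphere, together with its dual. The edges of each class form a cut with two connected sides, so their duals form a simple closed curve. Every face of $G$ has edges of at least two classes, so every dual vertex lies on at least two curves. The three edges at a vertex of $G$ have different classes, so the curves form a simplicial arrangement with dual $G$.

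An intersection of sides contains the cells corresponding to an intersection of halfspaces of $G$, and the open edges between these cells. Together these form a connected set, if there are any. Every other point of the intersection lies in the closure of one of these cells, so the whole intersection is connected or empty.\qed
\end{proof}

A partial cube is {\em antipodal} if, for each vertex, the vector obtained by changing all classes that occur on edges is also a vertex. Fukuda and Handa~\cite{FH} proved that the planar antipodal partial cubes are exactly the tope graphs of oriented matroids of rank at most three. Those of rank at most two have maximum degree at most two. Those of rank three are the graphs $\CA$ for pseudoline arrangements $\mathcal A$ that are not pencils~\cite[Chapter~6]{OM}, and $\CA$ is cubic exactly when $\mathcal A$ is simplicial. With Theorem~\ref{thm:main}, this identifies the range of Eppstein's construction.

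\begin{theorem}
\label{thm:antipodal}
The antipodal cubic partial cubes are exactly the Desargues graph and the graphs $\CA$ for simplicial pseudoline arrangements $\mathcal A$.
\end{theorem}

\section{Two Infinite Families That Are Not Antipodal}

We now show that infinitely many cubic partial cubes lie outside this range. We start from the simplicial line arrangement $R(2k)$, which consists of the sidelines and the mirror lines of a regular $k$-gon~\cite{Gru}. After lifting it to the sphere, we add one or two circles of latitude. In the dual graph, adding a circle is an expansion, the operation underlying the tribes of Klav\v{z}ar and Shpectorov~\cite{KS}, and we do not claim that the smallest members of our families are new.

\begin{theorem}
\label{thm:families}
For every odd $k\ge3$ there are cubic partial cubes with $2k(k+2)$ and with $2k(k+3)$ vertices that are not of the form $\CA$ for any pseudoline arrangement $\mathcal A$.
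\end{theorem}

\begin{proof}
Let $k=2m+1$. Describe a point of the sphere by its longitude $\theta$ and its {\em height} $h$, the tangent of its latitude. The lift of $R(2k)$ consists of the $2k$ great circles
$$\theta\equiv i\pi/k\pmod{\pi}\qquad\text{and}\qquad h=\cos(\theta-2i\pi/k),\qquad 0\le i<k.$$
The circles of the first kind cut the sphere into $2k$ lunes. Let $h_j=\cos(j\pi/k)$.

Within one lune, $\theta-2i\pi/k$ ranges over an interval $[g\pi/k,(g+1)\pi/k]$. As $i$ varies, the integer $g$ takes all values of one parity modulo $2k$. For each $j=1,\dots,k$, exactly one of $j-1$ and $-j$ has this parity, and the corresponding circle crosses the lune monotonically between heights $h_{j-1}$ and $h_j$. These $k$ arcs form a zigzag, which cuts the lune into triangles $T_0,\dots,T_k$ from top to bottom. For $0<j<k$, the triangle $T_j$ has a vertex at height $h_j$ on one boundary of the lune, and its opposite edge runs from height $h_{j-1}$ to height $h_{j+1}$ on the other boundary.

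Let $\varepsilon=h_m=-h_{m+1}$, so that $0<\varepsilon<1$. In each lune, the circle $h=\varepsilon$ passes from a vertex of $T_m$ to its opposite edge, and cuts it into two triangles. The circle $h=-\varepsilon$ does the same to $T_{m+1}$. Adding the first circle, or both, therefore gives a simplicial arrangement with $2k(k+2)$ or $2k(k+3)$ cells.

We verify the condition of Theorem~\ref{thm:curves}. Any intersection of sides has the form $X\cap Y$, where $X$ is the sphere or an intersection of open hemispheres bounded by our great circles, and $Y$ is the sphere or an intersection of sides of the added circles. If $Y$ is the sphere, or one of the caps $h>\varepsilon$ and $h<-\varepsilon$, then $X\cap Y$ is connected or empty by spherical convexity.

In the remaining nonempty cases, $Y$ is given by $h<\varepsilon$, by $h>-\varepsilon$, or by $|h|<\varepsilon$. The band $|h|<\varepsilon$ contains no vertex of the arrangement, and the great circles cross it from top to bottom in disjoint monotone arcs. So any point of $X$ in the band can be moved to any other height in the band, without leaving $X$ or the band. In the three cases, this connects every point of $X\cap Y$, within $X\cap Y$, to the part of $X$ with $h<0$, with $h>0$, or with $h=0$, respectively. Each of these parts is connected or empty, again by spherical convexity.

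Thus the duals of both arrangements are cubic partial cubes. In each, the class of the circle $h=\varepsilon$ separates the $2k(m+1)$ cells above it from at least $2k(m+2)$ cells below it. In a graph $\CA$, however, the antipodal map exchanges the two halfspaces of every class, so that they have equal size.\qed
\end{proof}

In the second family, the cells in the band $|h|<\varepsilon$ form a separating convex cycle. So the inductive case in the proof of Theorem~\ref{thm:main} does occur for cubic graphs.

\section{Conclusions}

We have shown that, with the single exception of the Desargues graph, all cubic partial cubes come from simplicial arrangements. Pseudolines account for the antipodal ones, and more general closed curves are needed for infinitely many others. The degree bound in Theorem~\ref{thm:main} is best possible: the Cartesian product of any two even cycles is a nonplanar 4-regular partial cube.

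Our characterization does not provide a list of the cubic partial cubes. By Theorem~\ref{thm:antipodal}, such a list would include a classification of the simplicial pseudoline arrangements, which remains open. We have also not determined whether every cubic partial cube is 3-connected. If so, then all of them except the Desargues graph would be graphs of simple three-dimensional polytopes.

\raggedright
\end{document}
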